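\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\begin{document}

\title{Optimal optics-to-microwave teleportation through a lossy, sideband-unresolved magnomechanical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of optical, mechanical, magnon and microwave modes can entangle light with microwaves. For an yttrium iron garnet disk, whose optical mode does not resolve the mechanical sidebands, a teleportation fidelity of $0.75$ has been predicted (arXiv:2605.21754). We show that the same device reaches $0.96$. The signal is split on a beam splitter, so that one part enters the cavity and the other goes directly to a modified Bell measurement. For narrowband signals, anti-Stokes scattering and optical cavity loss then drop out exactly. The coherent-state fidelity is $1/[1+(1-\tau)(\bar n+1)]$, where $\tau$ is the fraction of phonons that leave through the microwave port and $\bar n$ is the thermal occupation. The protocol needs no squeezed light if the optical coupling efficiency exceeds a threshold close to $\tau$, and it is dynamically stable. With the microwave input left thermal, we prove that no Gaussian protocol does better, whatever optical resources it uses, and that homodyne-feedback transfer does strictly worse. We also find the maximal output entanglement for a resonant pump. It raises the logarithmic negativity of the disk from about $1$ to $2.65$.
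\end{abstract}
\maketitle

\section{Introduction}

Linking superconducting processors by optical fiber requires the transfer of quantum states between light and microwaves~\cite{Lauk}. One route is to entangle the two fields, as has been done in an electro-optic device~\cite{Sahu}. The state is then teleported with the protocol of Vaidman, Braunstein and Kimble (VBK)~\cite{VBK,Barzanjeh,Wu}.

Engelhardt \emph{et al.}~\cite{Source} analyzed this route for a two-stage mediator made of a phonon and a magnon~\cite{Conversion}. They found the largest entanglement close to the instability of a blue-detuned pump, and the best fidelity for matched port efficiencies. For an yttrium iron garnet (YIG) disk they predicted a logarithmic negativity $E_N\approx1$ and a fidelity $F\approx0.75$. A major obstacle is the optical linewidth of the disk, which is about 180 times the phonon frequency. The pump therefore scatters almost equally into the Stokes and anti-Stokes sidebands.

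Several remedies for unresolved sidebands are known. Pirandola \emph{et al.} improved teleportation onto a mirror by heterodyning the anti-Stokes light~\cite{Pirandola}. Lau and Clerk removed the unwanted scattering with a parametric drive and injected squeezing~\cite{Lau}. Squeezed ancillas and feedforward also correct other transducer imperfections~\cite{Zhang,Higginbotham,Shi}. The closest work is that of Navarathna, Bennett and Bowen~\cite{Navarathna}, extended to microwaves by Foreman, Slim and Bowen~\cite{Foreman}. There the whole signal enters a resonantly pumped cavity, and a homodyne measurement of the output is fed back. Reference~\cite{Foreman} identifies optical coupling inefficiency as the most harmful loss in that scheme.

In this work we combine injection with teleportation, so that the anti-Stokes process and the optical loss cancel together. The remaining noise comes from the mediator alone, and it is the smallest that any Gaussian protocol can have when the microwave input is thermal. We also bound the two pure strategies. For a nearly lossless mediator and a small optical loss $1-\eta$, teleportation from the output fields adds at least about $\sqrt{1-\eta}/2$ noise quanta. Homodyne feedback adds at least about $2(1-\eta)$. A different hybrid of teleportation and direct transmission was studied in Ref.~\cite{Alushi}. It uses an active encoder and separately shared entanglement to send a state through a given noisy channel.

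Section~\ref{sec:model} reduces the mediator to three parameters. Section~\ref{sec:ent} gives the maximal output entanglement. Section~\ref{sec:tel} presents the protocol, its fidelity and the upper bounds. Section~\ref{sec:disk} applies the results to the disk. The longer derivations are in the appendices.

\section{Model}\label{sec:model}

We use the linearized Hamiltonian of Ref.~\cite{Source} for an optical mode $a$, a phonon $b$, a magnon $m$ and a microwave mode $c$. In the frame of the pump,
\begin{align}
H/\hbar={}&-\Delta a^\dagger a+G(a+a^\dagger)(b+b^\dagger)\nonumber\\
&+\omega_b b^\dagger b+\omega_m m^\dagger m+\omega_c c^\dagger c\nonumber\\
&+(g_{mb}m^\dagger b+g_{mc}m^\dagger c+\mathrm{h.c.}).\label{H}
\end{align}
The total linewidths are $\kappa,\gamma_b,\gamma_m,\kappa_c$. The fractions of $\kappa$ and $\kappa_c$ due to the external ports are $\eta$ and $\eta_c$. The cooperativities are $C_{ab}=4G^2/\kappa\gamma_b$, $C_{mb}=4g_{mb}^2/\gamma_m\gamma_b$ and $C_{mc}=4g_{mc}^2/\gamma_m\kappa_c$. The baths of $b$, $m$ and $c$, including the microwave input, are thermal with occupation $\bar n$.

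We write $u$ for the optical input, $l$ for the vacuum entering through optical loss, and
\begin{equation}
v=u+\sqrt{\eta\kappa}\,a\label{io}
\end{equation}
for the optical output. The cavity is driven by the combination $j=\sqrt\eta\,u+\sqrt{1-\eta}\,l$.

As in Ref.~\cite{Source}, the fields are filtered in a narrow band, centered at $\Omega\approx\omega_b$. The subscripts $+$ and $-$ denote the anti-Stokes and Stokes components, at $\pm\Omega$ from the pump. With $q=ib[\Omega]$ and $y_\pm=2(\Omega\pm\Delta)/\kappa$, the optical Langevin equations are
\begin{align}
\tfrac{\kappa}{2}(1-iy_+)\,a_+&=-Gq-\sqrt\kappa\,j_+,\label{aS}\\
\tfrac{\kappa}{2}(1-iy_-)\,a_-^\dagger&=Gq-\sqrt\kappa\,j_-^\dagger.\label{S}
\end{align}
Both sidebands are kept in full. We have dropped only the off-resonant phonon response $b[-\Omega]^\dagger$, whose relative size is $10^{-4}$ for the disk.

Eliminating $m$ and $c$ gives (Appendix~\ref{app:L})
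\begin{align}
\tfrac{\Gamma}{2}(1-ix)\,q&=G(a_++a_-^\dagger)-\sqrt\Gamma\,B,\label{med}\\
c_{\rm out}&=\sqrt\tau\,(B+\sqrt\Gamma\,q)+\sqrt{1-\tau}\,e.\label{cout}
\end{align}
Here $B$ and $e$ are independent thermal modes with occupation $\bar n$. The parameter $\Gamma$ is the dressed phonon linewidth, $x$ is a normalized detuning, and $\tau$ is the fraction of the phonon decay that reaches the microwave port. Any excitation-conserving linear network attached to $b$ has this form.

At the common resonance $\Omega=\omega_b=\omega_m=\omega_c$ we have $x=0$ and
\begin{align}
\Gamma&=\gamma_b\,\frac{1+C_{mb}+C_{mc}}{1+C_{mc}},\nonumber\\
\tau&=\eta_c\,\frac{C_{mc}}{1+C_{mc}}\,\frac{C_{mb}}{1+C_{mb}+C_{mc}}.\label{tau}
\end{align}
For all frequencies, detunings and values of $C_{mc}$,
\begin{equation}
\tau\le\tau_{\max}=\eta_c\,\frac{\sqrt{1+C_{mb}}-1}{\sqrt{1+C_{mb}}+1},\label{taumax}
\end{equation}
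with equality on resonance at $C_{mc}=\sqrt{1+C_{mb}}$. We measure the pump strength by
\begin{equation}
C=4G^2/\kappa\Gamma,
\end{equation}
so that the instability line of Ref.~\cite{Source} is $C=1$. We also abbreviate
\begin{equation}
y=y_-,\quad k=\frac{1-\eta}{\eta},\quad \lambda=(2\bar n+1)(1-\tau).
\end{equation}

We mostly pump on resonance, $\Delta=0$. Then $a+a^\dagger$ evolves independently of all other modes and drives the damped mediator. The mediator drives $i(a^\dagger-a)$, which drives nothing. The drift matrix is block triangular, so the system is stable for every $G$.

\section{Output entanglement}\label{sec:ent}

In this section $\Delta=0$, the optical input is vacuum, and $1/2\le\eta<1$.

\subsection{Sideband modes and the negativity}

We consider the entanglement of $c_{\rm out}$ with the pair $(v_+,v_-)$. If one party of a Gaussian state holds a single mode, at most one symplectic eigenvalue $\nu$ of the partially transposed covariance matrix lies below the vacuum value $1$~\cite{Serafini}. Then $E_N=\max(0,-\ln\nu)$~\cite{Vidal}.

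It is convenient to work with the operators
\begin{equation}
N=g\,c_{\rm out}-\alpha v_-^\dagger-\beta v_+,\qquad s=|\alpha|^2-|\beta|^2,\label{N}
\end{equation}
with $g\ge0$, and with their variance $V=\langle NN^\dagger+N^\dagger N\rangle$. Their commutator is $[N,N^\dagger]=g^2-s$, which becomes $g^2+s$ under partial transposition.

By Williamson's theorem, the smallest symplectic eigenvalue is the minimum of the variance divided by the modulus of the commutator, taken over all linear operators. Up to phases, such an operator is $N_1+N_2^\dagger$ with $N_{1,2}$ of the form~\eqref{N}. Stationarity removes all cross terms between the two parts. Hence
\begin{equation}
\nu=\min_N\frac{V}{|g^2+s|}.\label{var}
\end{equation}

\subsection{Maximal entanglement}

Appendix~\ref{app:V} proves that, for every pump strength and every $\theta\in[0,\pi/2]$,
\begin{align}
V&\ge\mu\,g^2+s\cos\theta,\label{wit}\\
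\mu&=\lambda+\tau\,(\sqrt k\sin\theta-\cos\theta).\nonumber
\end{align}
For $\theta>0$, equality is reached at $x=0$ with
\begin{equation}
s=\tau g^2(1+\sqrt k\cot\theta),\qquad C=\frac{(1+y^2)\sin\theta}{4\eta\sqrt k}.\label{eq}
\end{equation}

If $\lambda<1+\tau$, the equation $\mu=\cos\theta$ has exactly one solution $\cos\theta=\nu_*\in(0,1)$. For this angle $V\ge\nu_*(g^2+s)$, and equality is reached. Operators with $g^2+s<0$ play no role, since they obey $V\ge|g^2-s|\ge|g^2+s|$. The maximum over the pump strength is therefore $E_N=-\ln\nu_*$, with
\begin{equation}
\nu_*=\frac{\lambda(1+\tau)+\tau\sqrt{k(D-\lambda^2)}}{D},\label{nu}
\end{equation}
where $D=(1+\tau)^2+k\tau^2$.

If $\lambda\ge1+\tau$, Eq.~\eqref{wit} with $\theta=0$ gives $E_N=0$. The outputs can thus be entangled exactly when $\bar n<\tau/(1-\tau)$.

The optical linewidth does not appear in Eq.~\eqref{nu}, and the maximum occurs at a finite, stable pump strength. Optical loss, however, is costly. For $\tau\to1$ and small $1-\eta$ we find $\nu_*\approx\sqrt{1-\eta}/2$.

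\section{Teleportation state transfer}\label{sec:tel}

\subsection{Modified VBK setup}

Alice holds the optical signal $\psi$, which lies in the anti-Stokes band. Bob receives $c_{\rm out}$. Alice mixes the cavity output $v$ with a second optical field $h$ on a balanced beam splitter, giving $f_{1,2}=(v\mp ih)/\sqrt2$.

She homodynes both ports with local oscillators at the pump frequency and phases $\theta_{1,2}=\theta_0\pm\varphi/2$. The photocurrents at frequency $\Omega$ are
\begin{equation}
I_r=e^{-i\theta_r}f_{r,+}+e^{i\theta_r}f_{r,-}^\dagger,\qquad r=1,2.
\end{equation}
Given $\alpha$ and $\beta$ with $|\beta|\le|\alpha|$, she sets $\cos\varphi=|\beta/\alpha|$ and chooses $\theta_0$ so that $\alpha e^{-2i\theta_0}\cos\varphi=\beta$. The combination $Z=\alpha(e^{-i\theta_1}I_1+e^{-i\theta_2}I_2)/\sqrt2$ does not contain $h_-$. After absorbing a phase into $h$, it equals
\begin{equation}
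Z=\alpha v_-^\dagger+\beta v_+-t\,h_+,\qquad t=\sqrt{|\alpha|^2-|\beta|^2}.\label{Z}
\end{equation}
The usual VBK measurement is the case $\varphi=\pi/2$, which ignores the anti-Stokes output. Non-orthogonal homodyne angles are a known tool in measurement-based computation~\cite{Ukai}.

Bob displaces his field by the measured value and obtains
\begin{equation}
c_{\rm tel}=c_{\rm out}-Z=\psi+\mathcal N .
\end{equation}
In the protocols below, $\mathcal N$ is Gaussian, phase insensitive and independent of $\psi$, with $[\mathcal N,\mathcal N^\dagger]=0$. The channel is then a random displacement with $n_{\rm add}=\langle\mathcal N\mathcal N^\dagger\rangle$ noise quanta. Every coherent state is transferred with fidelity
\begin{equation}
F=\frac{1}{1+n_{\rm add}}.
\end{equation}

\subsection{Teleportation fidelity}

First let the whole signal bypass the cavity, $h_+=\psi$, with $\Delta=x=0$. Then $\mathcal N$ is the operator~\eqref{N} with $g=s=1$. This satisfies Eq.~\eqref{eq} for $\cot\theta=(1-\tau)/(\tau\sqrt k)$, and we obtain
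\begin{equation}
n_{\rm add}=\tfrac12\Big[\lambda+\sqrt{(1-\tau)^2+k\tau^2}\Big].\label{nout}
\end{equation}
The square-root dependence on the optical loss persists.

We now remove it by using the optical input port. The following steps hold at any stable working point, with arbitrary $\Delta$ and $\kappa$. We use Eq.~\eqref{med} to eliminate $B$,
\begin{equation}
B+\sqrt\Gamma q=\tfrac{\sqrt\Gamma}{2}(1+ix)\,q+\tfrac{G}{\sqrt\Gamma}(a_++a_-^\dagger).
\end{equation}
We then use Eq.~\eqref{S} to eliminate $q$, and Eq.~\eqref{io} to eliminate $a_\pm$. Equation~\eqref{cout} becomes
\begin{align}
c_{\rm out}={}&\beta(v_+-u_+)+\alpha(v_-^\dagger-u_-^\dagger)\nonumber\\
&+\rho\,j_-^\dagger+\sqrt{1-\tau}\,e,\label{id}
\end{align}
where
\begin{align}
\beta&=\frac12\sqrt{\frac{\tau C}{\eta}},\qquad \rho=\sqrt{\frac{\tau}{C}}\,(1+ix),\nonumber\\
\alpha&=\beta\Big[1+\frac{(1+ix)(1-iy)}{C}\Big].\label{coef}
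\end{align}
Equation~\eqref{aS} was never used. Neither the mediator noise $B$ nor the anti-Stokes loss mode $l_+$ appears in Eq.~\eqref{id}.

Multiplying out Eq.~\eqref{coef} gives $2\sqrt\eta\,\mathrm{Re}(\rho\alpha^*)=\tau+|\rho|^2$. Since $[j_-,u_-^\dagger]=\sqrt\eta$, it follows that
\begin{equation}
\rho\,j_-^\dagger-\alpha\,u_-^\dagger=\sqrt{|\alpha|^2-\tau}\;\zeta^\dagger,\label{zeta}
\end{equation}
where $\zeta$ is a normalized combination of the Stokes inputs $u_-$ and $l_-$.

Choose the pump strength so that $|\alpha|=1$, and suppose $\beta\le1$. Then $t=\sqrt{1-\beta^2}$. Alice splits the signal on a beam splitter whose other input $\psi_0$ is vacuum:
\begin{equation}
u_+=-\beta\psi+t\psi_0,\qquad h_+=t\psi+\beta\psi_0 .
\end{equation}
The Stokes input remains vacuum, and $-\beta u_++th_+=\psi$. Subtracting Eq.~\eqref{Z} from Eq.~\eqref{id} gives our main result,
\begin{equation}
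c_{\rm tel}=\psi+\sqrt{1-\tau}\,(\zeta^\dagger+e),\label{main}
\end{equation}
and hence
\begin{equation}
F=\frac{1}{1+(1-\tau)(\bar n+1)}.\label{F}
\end{equation}

The cancellation has a simple origin. The anti-Stokes light acts on the phonon only through the intracavity field, which is proportional to $v_+-u_+$ however lossy the cavity is. Alice measures the first term, and she makes the second term part of the signal.

For $x=0$ the condition $|\alpha|=1$ reads $(C+1)^2+y^2=4\eta C/\tau$. Its smaller root is
\begin{equation}
C=\frac{2\eta}{\tau}-1-\sqrt{\Big(\frac{2\eta}{\tau}-1\Big)^2-1-y^2}.\label{C}
\end{equation}
This root is real and positive exactly when
\begin{equation}
\eta\ge\tau\,\frac{1+\sqrt{1+y^2}}{2}.\label{cond}
\end{equation}
Moreover $\beta^2=C^2/[(C+1)^2+y^2]<1$, as required. For a resonant pump and $\kappa\gg\Omega$, Eq.~\eqref{cond} reduces to $\eta\ge\tau$. In this range the fidelity is independent of $\eta$, so the port efficiencies need not be matched.

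If Eq.~\eqref{cond} fails, one optical amplifier restores Eq.~\eqref{F} for any $0<\eta<1$ and $0<\tau<1$. Take $\Delta=x=0$ and $C=\tau(1-\eta)/(1-\tau)$. Equations~\eqref{Z} and~\eqref{id} then give
\begin{align}
c_{\rm tel}&=\Psi+\sqrt{1-\tau}\,(l_-^\dagger+e),\nonumber\\
\Psi&=-\beta u_++th_++(\sqrt\eta\,\rho-\alpha)u_-^\dagger .
\end{align}
By Eq.~\eqref{zeta}, $[\Psi,\Psi^\dagger]=\tau+(1-\eta)|\rho|^2=1$. A two-mode squeezer between the two sidebands, followed by a beam splitter, therefore prepares inputs for which $\Psi=\psi$. Entanglement between optical modes is used in a related way in Ref.~\cite{Shi}.

\subsection{Optimality}

By a Gaussian protocol we mean one built from local Gaussian ancillas and unitaries, homodyne measurements, and displacements linear in earlier results. Feedback forces and two-way classical communication are allowed. The gain is unity, since otherwise the fidelity vanishes for large coherent amplitudes.

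The microwave input stays thermal, and the optics acts on the mediator only through $b$. In the bounds, $\tau$ is the largest efficiency in the band that the protocol uses, so one may always take $\tau_{\max}$.

Appendix~\ref{app:F} proves that every such protocol has $F\le1/(1+n_*)$, with
\begin{equation}
n_*=\min\{1,\;(1-\tau)(\bar n+1)\}.\label{conv}
\end{equation}
This covers detuned, pulsed and multitone pumps, optical squeezing, optical parametric drives and optical coherent feedback. Equation~\eqref{F} therefore equals the optimum whenever it exceeds the classical value $1/2$.

The bound is an instance of the no-go principle for Gaussian error correction~\cite{Niset}. At $\bar n=0$ it gives the known fidelity $1/(2-\tau)$ of a pure-loss channel with an ideal preamplifier~\cite{Alushi}. The new point is that a lossy, unresolved cavity attains it.

For a constant resonant pump and $1/2\le\eta<1$, the same appendix bounds three simpler strategies.

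(i) If the optical input is vacuum and $\lambda+\tau\sqrt k\le1$, then Eq.~\eqref{nout} is optimal.

(ii) If the optical input is vacuum and only the Stokes output is used, then $F\le4/5$, even without loss. This explains why the standard VBK measurement performs poorly in a cavity with nearly equal sidebands.

(iii) If the cavity output goes directly to one homodyne detector of fixed phase, as in the measurement-based schemes of Refs.~\cite{Navarathna,Foreman}, then in the limit $y\to0$ the bound holds with
\begin{equation}
n_*=\min\{1,\;(1-\tau)(\bar n+1)+2\tau(1-\eta)\}.\label{fb}
\end{equation}
This is true for every feedback filter and every Gaussian encoding of the signal.

\section{Implementation in a magnomechanical disk}\label{sec:disk}

We take the disk parameters of Ref.~\cite{Source} unchanged. They are $\omega_b/2\pi=0.567$~GHz, $\kappa/2\pi=100$~GHz, $\gamma_b/2\pi=5$~kHz, $\eta=\eta_c=0.99$, $C_{mb}=4000$ and $C_{mc}=80$. With a resonant pump they give
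\begin{equation}
\tau=0.9584,\quad y=0.0113,\quad \Gamma/2\pi=252~\mathrm{kHz},
\end{equation}
and $\tau_{\max}=0.9592$. All numbers below are evaluations of the closed formulas above.

\begin{table}[t]
\caption{Coherent-state fidelity of the disk with ideal detectors. The three temperatures correspond to $\bar n=0$, $0.070$ and $3.20$. The bounds~\eqref{conv} and~\eqref{fb} use $\tau_{\max}$ and are rounded up. Reference~\cite{Source} reports a maximum of about $0.75$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Protocol & $0$~K & $10$~mK & $100$~mK\\ \hline
Stokes output only (bound) & 0.800 & 0.800 & 0.800\\
Both outputs, Eq.~\eqref{nout} & 0.932 & 0.929 & 0.829\\
One homodyne (bound) & 0.944 & 0.941 & 0.840\\
Split signal, Eq.~\eqref{F} & 0.960 & 0.957 & 0.851\\
Any Gaussian (bound) & 0.961 & 0.959 & 0.854
\end{tabular}
\end{ruledtabular}
\end{table}

With both sidebands retained, Eq.~\eqref{nu} gives $E_N=2.65$ at zero temperature, reached at $C=2.5$. The values at $10$ and $100$~mK are $2.61$ and $1.58$. Entanglement persists up to $0.64$~K.

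Condition~\eqref{cond} holds, so no amplifier is needed. Equation~\eqref{C} gives $C=0.697$, or $C_{ab}=35$. Alice sends $\beta^2=16.9\%$ of the signal into the cavity and sets her homodyne phases $\varphi=65.8^\circ$ apart.

Table~\ref{tab} lists the fidelities. The infidelity falls from $0.25$ to $0.04$, and $F$ stays above $0.75$ up to $0.20$~K. The small gap to the general bound closes when $C_{mc}$ is lowered to $\sqrt{4001}\approx63$.

Equation~\eqref{main} also applies to non-Gaussian inputs. Averaging $|\langle1|D(z)|1\rangle|^2=e^{-|z|^2}(1-|z|^2)^2$ over the random displacement $z$ gives the single-photon fidelity $(1+n_{\rm add}^2)/(1+n_{\rm add})^3$. This is $0.886$ at zero temperature.

Like Ref.~\cite{Source}, we have assumed ideal detectors. A homodyne efficiency $\eta_d$ adds independent noise of variance $(1-\eta_d)/\eta_d$ to each rescaled current $I_r$. Since $|\alpha|=1$, it adds the same amount to $n_{\rm add}$. At zero temperature this gives $F=0.951$ for $\eta_d=0.99$ and $F=0.87$ for $\eta_d=0.9$. We do not claim optimality for lossy detectors.

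The weak single-photon coupling of the disk remains a serious practical problem. With $C_{ab}=8\times10^{-9}$ per pump photon~\cite{Source}, our working point needs $4.4\times10^9$ intracavity photons, or about $90$~W of incident power. This is below the pump strength of the instability line of Ref.~\cite{Source}, but the model includes neither heating nor optical nonlinearities. If the baths have unequal occupations, Eq.~\eqref{F} still holds with $\bar n$ replaced by $\langle e^\dagger e\rangle$, which is at most the largest of them.

\section{Conclusions and Outlook}

We have determined the best Gaussian fidelity for optics-to-microwave transfer through a magnomechanical chain with a thermal microwave input. It depends only on the efficiency $\tau$ and the temperature of the mediator. It is attained by adding one beam splitter to the VBK setup and changing the homodyne phases, provided the optical port is slightly more efficient than the mediator. Otherwise one optical amplifier suffices. For the YIG disk the fidelity rises from $0.75$ to $0.96$. Since only Eqs.~\eqref{med} and~\eqref{cout} describe the mediator, the results also apply to piezo-optomechanical transducers and longer chains.

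Our results concern narrowband signals and the optical-to-microwave direction. The upper bound does not cover non-Gaussian error correction or squeezed fields injected into the microwave port. These resources, and the trade-off between fidelity and bandwidth, are natural next steps.

\appendix

\section{Langevin equations of the mediator}\label{app:L}

Let $\mathbf r=(m,c)^T$. Let $\mathbf r_{\rm in}$ collect the magnon bath, the microwave input and the microwave loss port. At frequency $\Omega$,
\begin{align}
M\mathbf r&=-i\mathbf g\,b-L\mathbf r_{\rm in},\nonumber\\
[\tfrac{\gamma_b}{2}-i(\Omega-\omega_b)]\,b&=-if-i\mathbf g^\dagger\mathbf r-\sqrt{\gamma_b}\,b_{\rm in}.
\end{align}
Here $f=G(a_++a_-^\dagger)$ and $\mathbf g=(g_{mb},0)^T$. The matrix $L$ contains the square roots of the decay rates. Finally $M=LL^\dagger/2+i(H_r-\Omega)$, where $H_r$ is the Hermitian frequency matrix of $m$ and $c$. Thus $M+M^\dagger=LL^\dagger$.

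Eliminating $\mathbf r$ gives $\frac\Gamma2(1-ix)b=-if-\sqrt\Gamma B_0$, where
\begin{align}
\tfrac\Gamma2(1-ix)&=\tfrac{\gamma_b}{2}-i(\Omega-\omega_b)+\mathbf g^\dagger M^{-1}\mathbf g,\nonumber\\
\sqrt\Gamma B_0&=\sqrt{\gamma_b}\,b_{\rm in}-i\mathbf g^\dagger M^{-1}L\mathbf r_{\rm in}.
\end{align}
The relation $M+M^\dagger=LL^\dagger$ implies $[B_0,B_0^\dagger]=1$.

The outputs are $\mathbf r_{\rm in}+L^\dagger\mathbf r=S\mathbf r_{\rm in}+\mathbf T b$, with $S=1-L^\dagger M^{-1}L$ and $\mathbf T=-iL^\dagger M^{-1}\mathbf g$. The same relation shows that $S$ is unitary and that
\begin{equation}
[S\mathbf r_{\rm in},\sqrt\Gamma B_0^\dagger]=iSL^\dagger(M^\dagger)^{-1}\mathbf g=\mathbf T .
\end{equation}
Let $T_c$ be the microwave-port component of $\mathbf T$, and put $\tau=|T_c|^2/\Gamma$. The microwave output is then $(T_c/\sqrt\Gamma)(B_0+\sqrt\Gamma b)$ plus $\sqrt{1-\tau}$ times a bath mode $e$ orthogonal to $B_0$. Orthogonal combinations of equally occupied thermal modes are independent. Setting $B=iB_0$ and fixing the output phase gives Eqs.~\eqref{med} and~\eqref{cout}. The argument applies to matrices of any size and to any force $f$.

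For the chain, define
\begin{equation}
Y=1-\frac{2i(\Omega-\omega_m)}{\gamma_m}+\frac{C_{mc}}{1-2i(\Omega-\omega_c)/\kappa_c}.
\end{equation}
Then $\mathbf g^\dagger M^{-1}\mathbf g=\gamma_bC_{mb}/2Y$. With $X=\mathrm{Re}\,Y-1$ we also have $|T_c|^2=\eta_c\gamma_bC_{mb}X/|Y|^2$. Hence
\begin{equation}
\tau=\frac{\eta_cC_{mb}X}{|Y|^2+C_{mb}(1+X)}\le\frac{\eta_cC_{mb}X}{(1+X)(1+X+C_{mb})}.
\end{equation}
On resonance $Y=1+C_{mc}$, which gives Eq.~\eqref{tau}. The right side is largest at $X=\sqrt{1+C_{mb}}$, which gives Eq.~\eqref{taumax}.

\section{Output variances in the frequency domain}\label{app:V}

Let $\Delta=0$, $\Lambda=\sqrt C/(1-iy)$ and $\varrho=-\Lambda/\Lambda^*$. Let $d=\sqrt{1-\eta}\,u-\sqrt\eta\,l$ be the input orthogonal to $j$. Equations~\eqref{io}--\eqref{med} give
\begin{align}
\sqrt\Gamma q&=-\frac{2}{1-ix}\,[B+\Lambda(j_++j_-^\dagger)],\nonumber\\
v_+&=\sqrt\eta\,(\varrho j_+-\Lambda\sqrt\Gamma q)+\sqrt{1-\eta}\,d_+,\nonumber\\
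v_-^\dagger&=\sqrt\eta\,(\varrho j_-^\dagger+\Lambda\sqrt\Gamma q)+\sqrt{1-\eta}\,d_-^\dagger.
\end{align}
Put $\delta=\alpha-\beta$ and $\sigma=\alpha+\beta$, so that $s=\mathrm{Re}(\sigma\delta^*)$. The operator~\eqref{N} becomes
\begin{align}
N={}&wB+g\sqrt{1-\tau}\,e-\alpha'j_-^\dagger-\beta'j_+\nonumber\\
&-\sqrt{1-\eta}\,(\alpha d_-^\dagger+\beta d_+),\label{Nin}
\end{align}
with
\begin{align}
\xi&=\frac{2(g\sqrt\tau-\sqrt\eta\,\Lambda\delta)}{1-ix},& w&=g\sqrt\tau-\xi,\nonumber\\
\alpha'&=\sqrt\eta\,\varrho\alpha+\Lambda\xi,&\beta'&=\sqrt\eta\,\varrho\beta+\Lambda\xi.
\end{align}
Define $\delta'=\alpha'-\beta'=\sqrt\eta\,\varrho\delta$ and $\sigma'=\alpha'+\beta'$. Define also
\begin{equation}
p=\tau g^2-|w|^2\le\tau g^2 .
\end{equation}
Using $\Lambda\varrho^*=-\Lambda^*$ and the definition of $\xi$, we find
\begin{align}
\mathrm{Re}(\sigma'\delta'^*)&=\eta s-2\,\mathrm{Re}[\xi(\sqrt\eta\,\Lambda\delta)^*]\nonumber\\
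&=\eta s-2g\sqrt\tau\,\mathrm{Re}\,\xi+|\xi|^2=\eta s-p.\label{comm}
\end{align}

For vacuum optical inputs, Eq.~\eqref{Nin} gives
\begin{align}
V={}&(2\bar n+1)(g^2-p)\nonumber\\
&+\tfrac12\big[|\delta|^2+|\sigma'|^2+(1-\eta)|\sigma|^2\big].\label{V}
\end{align}
If $\delta\neq0$, then $|\sigma|^2\ge s^2/|\delta|^2$, and Eq.~\eqref{comm} gives $|\sigma'|^2\ge(\eta s-p)^2/(\eta|\delta|^2)$. The second line of Eq.~\eqref{V} is therefore at least $\frac12(|\delta|^2+R^2/|\delta|^2)\ge R$, where
\begin{equation}
R^2=\frac{(\eta s-p)^2}{\eta}+(1-\eta)s^2=(s-p)^2+kp^2 .
\end{equation}
If $\delta=0$, then $s=p=R=0$ and the same lower bound holds.

By the Cauchy--Schwarz inequality, $R\ge(s-p)\cos\theta+\sqrt k\,p\sin\theta$. Hence
\begin{align}
V\ge{}&(2\bar n+1)g^2+s\cos\theta\nonumber\\
&-p\,(2\bar n+1+\cos\theta-\sqrt k\sin\theta).
\end{align}
The last bracket is nonnegative because $k\le1$. Inserting $p\le\tau g^2$ proves Eq.~\eqref{wit}. The proof also works if $\tau$ is replaced by any upper bound on it.

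To reach equality, take $x=0$ and $\delta=g\sqrt\tau/(2\sqrt\eta\,\Lambda)$. Then $w=0$ and $p=\tau g^2$. With $s$ and $C$ from Eq.~\eqref{eq}, the Cauchy--Schwarz step is tight and $|\delta|^2=R$. Choose $\sigma=s\delta/R$. Then $\sigma/\delta$ is real, and so is $\sigma'/\delta'=\sigma/\delta-4|\Lambda|^2$. Every inequality above is now an equality.

\section{Bounds on the teleportation fidelity}\label{app:F}

\subsection{General form of a protocol}

In a Gaussian protocol all operators are linear in the inputs. A displacement conditioned on an earlier result shifts all later operators and results by linear functions of that result. All conditional displacements, including feedback forces, can therefore be replaced by one final displacement of Bob's mode. Thus
\begin{equation}
c_{\rm tel}=O-Z=\psi+\mathcal N .
\end{equation}
Here $Z$ is a combination of the commuting quadratures measured by Alice, so $[Z,Z^\dagger]=0$. The operator $O$ is Bob's final mode plus a combination of the quadratures he has measured, so $[O,O^\dagger]=1$.

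Write
\begin{equation}
O=\int d\Omega\,(g_1c_{\rm out}+g_2^*c_{\rm out}^\dagger)+O_0,
\end{equation}
where $O_0$ contains Bob's ancillas. With $\epsilon_B=[O_0,O_0^\dagger]$,
\begin{equation}
\int d\Omega\,(|g_1|^2-|g_2|^2)+\epsilon_B=1.\label{Bob}
\end{equation}
We may take all noise means to vanish, since a nonzero mean only lowers $F$.

The noise $\mathcal N$ may be phase sensitive, with principal variances $n_1$ and $n_2$, where $n_1+n_2=2n_{\rm add}$. Then
\begin{equation}
F=[(1+n_1)(1+n_2)]^{-1/2}\le(1+\sqrt{n_1n_2})^{-1}.
\end{equation}
Squeezing the signal and unsqueezing the output gives another protocol of the same class, with $n_{\rm add}=\sqrt{n_1n_2}$ (compare Ref.~\cite{Mari}). It therefore suffices to prove $n_{\rm add}\ge n_*$ throughout each class.

\subsection{Arbitrary optical resources}

Equations~\eqref{med} and~\eqref{cout} hold for any force on $b$. The mode $e$ is independent of $B$, and it drives neither the phonon nor the optics. It therefore enters $\mathcal N$ only through $O$.

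Independent parts of $\mathcal N$ give additive, nonnegative contributions to $\langle\mathcal N\mathcal N^\dagger\rangle$. We keep those of $e$ and $O_0$, and use $\langle O_0O_0^\dagger\rangle\ge\max(\epsilon_B,0)$. This gives
\begin{equation}
n_{\rm add}\ge(1-\tau)(\bar n+1)\int d\Omega\,|g_1|^2+\max(\epsilon_B,0).\label{last}
\end{equation}
By Eq.~\eqref{Bob}, $\int d\Omega\,|g_1|^2+\max(\epsilon_B,0)\ge1$. This proves Eq.~\eqref{conv}.

\subsection{Vacuum optical input}

For a constant resonant pump, $\mathcal N$ is the sum of $\int d\Omega\,(N_1+N_2^\dagger)$ and the ancilla terms of both parties. Each $N_i$ has the form~\eqref{N}, with parameters $|g_i|$ and $s_i$. The condition $[Z,Z^\dagger]=0$ reads
\begin{equation}
\int d\Omega\,(s_1-s_2)+\epsilon_A=1,\label{Alice}
\end{equation}
where $-\epsilon_A$ is the commutator of Alice's ancilla term with its adjoint. Stationarity and the uncertainty relation give
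\begin{equation}
2n_{\rm add}\ge\int d\Omega\,(V_1+V_2)+|\epsilon_A|+|\epsilon_B|.\label{sum}
\end{equation}

Take $\theta$ as in Eq.~\eqref{nout}. The assumption $\lambda+\tau\sqrt k\le1$ ensures $-\cos\theta\le\mu\le1$. We bound $V_1$ by Eq.~\eqref{wit}, and $V_2$ by
\begin{equation}
V_2\ge\big||g_2|^2-s_2\big|\ge-\mu|g_2|^2-s_2\cos\theta .
\end{equation}
We also use $|\epsilon_B|\ge\mu\epsilon_B$ and $|\epsilon_A|\ge\epsilon_A\cos\theta$. Equations~\eqref{Bob} and~\eqref{Alice} then give
\begin{equation}
2n_{\rm add}\ge\mu+\cos\theta=\lambda+\sqrt{(1-\tau)^2+k\tau^2},
\end{equation}
which proves (i).

If only the Stokes output is used, then $\beta=0$ and $s_i=|\delta_i|^2\ge0$. Equation~\eqref{V} gives $V_1\ge s_1/2$. Equations~\eqref{Alice} and~\eqref{sum} then imply $2n_{\rm add}\ge1/2$, which proves (ii).

\subsection{One homodyne detector}

Equation~\eqref{Nin} is an operator identity, so it holds for any state of $u$. A single homodyne current has $|\alpha|=|\beta|$ at each frequency, so $s=0$. For $y\to0$ we have $\varrho=-1$.

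Put $\tilde\beta=-\sqrt\eta\,\beta$. The coefficient of $l_+$ in Eq.~\eqref{Nin} is $-\sqrt{1-\eta}\,(\beta'+\tilde\beta)$. From $|\tilde\beta+\delta'|=|\tilde\beta|$ and from Eq.~\eqref{comm} we obtain
\begin{equation}
\mathrm{Re}(\tilde\beta\delta'^*)=-\frac{|\delta'|^2}{2},\qquad
\mathrm{Re}(\beta'\delta'^*)=-\frac{p+|\delta'|^2}{2}.
\end{equation}
For $p>0$ it follows that $\delta'\ne0$ and
\begin{equation}
|\beta'+\tilde\beta|\ge|\delta'|+\frac{p}{2|\delta'|}\ge\sqrt{2p}.
\end{equation}

The modes $B$, $e$ and $l_+$ are independent of everything Alice prepares. At each frequency they contribute to $\langle\mathcal N\mathcal N^\dagger\rangle$ at least
\begin{equation}
(\bar n+1)(|g_1|^2-p)+2(1-\eta)\max(p,0).
\end{equation}
For $\eta\ge1/2$ this does not increase with $p$. Since $p\le\tau|g_1|^2$, it is at least $|g_1|^2[(1-\tau)(\bar n+1)+2\tau(1-\eta)]$. Using this in place of the first term of Eq.~\eqref{last} proves Eq.~\eqref{fb}.

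\end{document}
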